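\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,dA}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Blowup masses and parallel transport]{Blowup masses in constant-coefficient Toda systems: parallel transport and Weyl orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nie's theorem that, for every simple Lie algebra, the local blowup masses of a constant-coefficient Toda system with one singular source lie in a shifted Weyl orbit. In each fundamental representation, one corner entry of the parallel transport from $z$ to $e^tz$ is a holomorphic function of $z$. The sub-mean value inequality compares its value at the source with its values on a circle around the concentrating mass. This comparison needs only an $L^1$ estimate, which follows directly from Green's formula. The growth rates of these entries as $t\to\infty$ then determine the Weyl orbit. The proof uses no Drinfeld--Sokolov gauge, invariant theory, Pohozaev identity, Brezis--Merle estimate, or Schauder iteration.
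\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Nie \cite{Nie-orbits} recently proved that the local blowup masses of a constant-coefficient Toda system are indexed by the Weyl group. The purpose of this paper is to derive that theorem from linear ordinary differential equations, Green's formula, and the basic facts about highest-weight representations.

Let $A=(a_{ij})_{i,j=1}^n$ be the Cartan matrix of a complex simple Lie algebra $\g$, and fix $\gamma_1,\dots,\gamma_n>-1$. The Toda system on the unit disk $B_1\subset\C$ is
\begin{equation}\label{eq:toda}
 \Delta u_i+4\sum_j a_{ij}e^{u_j}=4\pi\gamma_i\delta_0,\qquad 1\le i\le n.
\end{equation}
We write $\p=\p/\p z$, so that $\Delta=4\p\bar\p$. As in \cite{Nie-orbits}, a solution is smooth on $B_1\setminus\{0\}$, and its regular parts $\hat u_i=u_i-2\gamma_i\log|z|$ are continuous on $\overline B_1$. We study sequences $u^k$ of solutions with
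\begin{equation}\label{eq:hyp}
 \osc_{\p B_1}u_i^k\le C,\qquad \int_{B_1}e^{u_i^k}\dd\le C,\qquad 1\le i\le n.
\end{equation}
Put $d\nu_i^k=\pi^{-1}e^{u_i^k}dA$. Along a subsequence, the local masses at the origin are
\begin{equation}\label{eq:mass}
 \sigma_i=\lim_{r\downarrow0}\lim_{k\to\infty}\nu_i^k(B_r).
\end{equation}
The inner limit may fail to exist for countably many $r$. We only use that $\limsup_k|\nu_i^k(B_r)-\sigma_i|\to0$ as $r\downarrow0$, which holds without exceptional radii because $\nu_i^k(B_r)$ is monotone in $r$.

For the Liouville equation, the study of local masses goes back to Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS}. Singular Toda systems of rank two were treated in \cite{LWZ,LWYZ}, and types $A_n$, $B_n$, $C_n$, $G_2$ in \cite{LYZ}; see also \cite{LLWYZ} for recent work on $SU(3)$. These papers allow variable coefficients, which we do not consider. For general source strengths, the description in \cite{LYZ} gives a Weyl orbit only up to integer shifts. For constant coefficients, \cite{Nie-orbits} removes the shifts and covers all simple types.

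Let $e_i,f_i,h_i$ be Chevalley generators of $\g$, with simple roots $\alpha_i$ and fundamental weights $\omega_i$:
\[
 [e_i,f_j]=\delta_{ij}h_i,\qquad \alpha_i(h_j)=a_{ij},\qquad \omega_i(h_j)=\delta_{ij}.
\]
The Weyl group $W$ acts on $\h_\R=\bigoplus_i\R h_i$ and is generated by the reflections $s_ip=p-\alpha_i(p)h_i$. Define $p_\mu,q_\sigma\in\h_\R$ by
\[
 \alpha_i(p_\mu)=\mu_i:=1+\gamma_i,\qquad q_\sigma=\sum_i\sigma_ih_i.
\]

\begin{theorem}[Nie \cite{Nie-orbits}]\label{thm:main}
Let $u^k$ be solutions of \eqref{eq:toda} satisfying \eqref{eq:hyp}, with local masses \eqref{eq:mass}. Then
\[
 p_\mu-q_\sigma=wp_\mu\quad\text{for some }w\in W.
\]
Equivalently, $\sigma_i=\omega_i(p_\mu-wp_\mu)$ for all $i$.
\end{theorem}

The statement in \cite{Nie-orbits} also assumes that the $u_i^k$ are locally uniformly bounded above away from the origin. We will not need this. Every $w\in W$ occurs, by the examples of \cite{Nie-masses}.

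We now describe the proof. Let $V_i$ be the irreducible representation with highest weight $\omega_i$, and let $v_i$ be a highest-weight vector. Let $\xi_i\in V_i^*$ be a nonzero functional that vanishes on every weight space except the lowest. Then
\begin{equation}\label{eq:corner}
 e_jv_i=0,\qquad \xi_i\circ e_j=0\qquad\text{for all }j.
\end{equation}
Choose norms on the $V_i$ so that $v_i$ and $\xi_i$ have norm one. For $X\in\g$, let $\norm X$ be the largest of its operator norms on $V_1,\dots,V_n$. With $f=\sum_jf_j$, set
\begin{equation}\label{eq:K}
 K_i(p,t)=\xi_i\bigl(e^{t(f+p)}v_i\bigr),\qquad p\in\h_\R,\quad t>0.
\end{equation}

For a solution $u$ of \eqref{eq:toda}, put $\hat U=A^{-1}\hat u$, so that
\begin{equation}\label{eq:dual}
 \Delta\hat U_j=-4e^{u_j}\quad\text{in }B_1.
\end{equation}
On the punctured disk define the $\g$-valued functions
\begin{equation}\label{eq:HE}
 H=p_\mu+\sum_j(z\p\hat U_j)h_j,\qquad E=\sum_j|z|^2e^{u_j}e_j.
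\end{equation}
For fixed $t>0$ and $0<r<e^{-t}$, we measure the distance from $H-E$ to a constant $p\in\h_\R$ by
\[
 D(u;p,r)=\int_{\Omega_r}\norm{H-E-p}\,\frac{dA}{|z|^2},
 \qquad \Omega_r=\{r<|z|<e^tr\}.
\]
The analysis is contained in two estimates.

\begin{proposition}[Source and outer estimates]\label{prop:analysis}
Fix $t>0$.
\begin{enumerate}
\item\label{part:source} For every solution $u$ of \eqref{eq:toda}, every $p\in\h_\R$, $0<r<e^{-t}$, and $1\le i\le n$,
\begin{equation}\label{eq:key}
 \log\bigl(1+|K_i(p_\mu,t)-K_i(p,t)|\bigr)\le\frac{e^{t\norm{f+p}}}{2\pi}\,D(u;p,r).
\end{equation}
\item\label{part:outer} For a sequence as in Theorem~\ref{thm:main},
\[
 \lim_{r\downarrow0}\limsup_{k\to\infty}D(u^k;p_\mu-q_\sigma,r)=0.
\]
\end{enumerate}
\end{proposition}

The algebra is contained in the following statement.

\begin{proposition}\label{prop:algebra}
Let $p,p'\in\h_\R$. Then $p'\in Wp$ if and only if $K_i(p,t)=K_i(p',t)$ for all $i$ and all $t>0$.
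\end{proposition}

The plan of evaluating a holomorphic quantity both at the source and outside the concentrating mass is Nie's \cite{Nie-orbits}, and builds on \cite{KLNW}. We also follow \cite{Nie-orbits} in splitting Green's integral into three regions. What changes is the holomorphic quantity. In \cite{Nie-orbits} it is the set of $W$-invariants produced by the Drinfeld--Sokolov gauge. These involve high derivatives of $u$, so that proof establishes smooth convergence on annuli by a Brezis--Merle argument and Schauder estimates. It then identifies the orbit through the restriction theorems of Chevalley and Kostant. Our quantity is obtained by solving a linear ODE whose coefficients involve only $\nabla u$ and $e^{u_j}$. Thus $L^1$ control suffices, and the orbit is read off from the largest eigenvalue of a triangular matrix.

Several of the tools have a history elsewhere. The flat connection below is that of Leznov--Saveliev \cite{LezSav}. Matrix elements of parallel transport between highest- and lowest-weight vectors appear in conformal field theory as Wilson lines; see \cite{BDHK} and its references. Matrix coefficients like \eqref{eq:K} occur in the solution of the open Toda lattice \cite{Kostant}, and \eqref{eq:reflection} is the constant case of a standard transformation of Miura opers \cite{MV}. The use of subharmonicity to bound a matrix product from its value at the center of a disk is in the spirit of Herman \cite{Herman}. No result from these papers is assumed.

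Section~\ref{sec:analysis} proves Proposition~\ref{prop:analysis}. Section~\ref{sec:algebra} proves Proposition~\ref{prop:algebra} and the theorem. Section~\ref{sec:examples} computes the functions $K_1$ in type $A$.

\section{The two estimates}\label{sec:analysis}

Throughout this section $t>0$ is fixed.

\subsection{A holomorphic matrix coefficient}
Fix a solution $u$ and an index $i$, and let $\g$ act on $V_i$. For $0<|z|<e^{-t}$, define $P(z,s)\in GL(V_i)$, $0\le s\le t$, by
\begin{equation}\label{eq:transport}
 \p_sP(z,s)=\bigl(f+H(e^sz)-E(e^sz)\bigr)P(z,s),\qquad P(z,0)=\Id,
\end{equation}
and put $F(z)=\xi_i\bigl(P(z,t)v_i\bigr)$.

\begin{lemma}\label{lem:holo}
The function $F$ is holomorphic on $0<|z|<e^{-t}$.
\end{lemma}

\begin{proof}
Write $z=e^\zeta$, so that $\p_\zeta=z\p$ and $\p_{\bar\zeta}=\bar z\bar\p$. We have
\[
 \alpha_j(H)=\mu_j+z\p\hat u_j=\p_\zeta\log(|z|^2e^{u_j}).
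\]
This identity and \eqref{eq:dual} give, respectively,
\[
 \p_\zeta E=[H,E],\qquad \p_{\bar\zeta}H=-\sum_j|z|^2e^{u_j}h_j=[f,E].
\]
Their sum, $\p_{\bar\zeta}H+\p_\zeta E=[f+H,E]$, is the integrability condition for
\[
 \p_\zeta\Phi=(f+H)\Phi,\qquad \p_{\bar\zeta}\Phi=-E\Phi.
\]
Hence this system has a $GL(V_i)$-valued solution $\Phi$ on the half-plane $\operatorname{Re}\zeta<0$. For real $s$, the product $\Phi(\zeta+s)\Phi(\zeta)^{-1}$ solves \eqref{eq:transport}, so it equals $P(z,s)$. Therefore
\[
 \p_{\bar\zeta}P(z,t)=-E(e^tz)P(z,t)+P(z,t)E(z).
\]
By \eqref{eq:corner}, $\xi_i\circ E=0$ and $Ev_i=0$. Thus $\p_{\bar\zeta}F=0$.
\end{proof}

\subsection{Comparison with the source}

\begin{proof}[Proof of Proposition~\ref{prop:analysis}(\ref{part:source})]
For $p\in\h_\R$, put
\[
 M=e^{t\norm{f+p}}\ge1,\qquad \varepsilon_p(z)=\int_0^t\norm{(H-E)(e^sz)-p}\,ds.
\]
Write the coefficient in \eqref{eq:transport} as $(f+p)+(H-E-p)$ and expand $P(z,t)$ in iterated integrals. The terms containing only $f+p$ sum to $e^{t(f+p)}$. Bounding the other terms by the norms of their factors gives
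\[
 |F(z)-K_i(p,t)|\le e^{t\norm{f+p}+\varepsilon_p(z)}-e^{t\norm{f+p}}
 =M\bigl(e^{\varepsilon_p(z)}-1\bigr)\le e^{M\varepsilon_p(z)}-1,
\]
where the last step is Bernoulli's inequality. That is,
\begin{equation}\label{eq:pointwise}
 \log\bigl(1+|F(z)-K_i(p,t)|\bigr)\le M\varepsilon_p(z).
\end{equation}

We first take $p=p_\mu$. Since $\hat u_j$ is continuous, $|z|^2e^{u_j}=O(|z|^{2\mu_j})$, and so $E\to0$ as $z\to0$. The interior gradient estimate for Poisson's equation \cite[Theorem~3.9]{GT}, applied to \eqref{eq:dual} on the disk of radius $|z|/2$ about $z$, gives
\[
 |z|\,|\nabla\hat U_j(z)|\le C\osc_{B_{2|z|}}\hat U_j+C|z|^{2\mu_j}\longrightarrow0.
\]
Here $C$ may depend on $u$. Hence $H\to p_\mu$ and $\varepsilon_{p_\mu}(z)\to0$. By \eqref{eq:pointwise} and Lemma~\ref{lem:holo}, $F$ extends holomorphically across the origin, with
\[
 F(0)=K_i(p_\mu,t).
\]

Now let $p$ be arbitrary. The left side of \eqref{eq:pointwise} is subharmonic on $|z|<e^{-t}$, because it is the increasing convex function $\log(1+e^x)$ of $x=\log|F-K_i(p,t)|$. Its value at zero is thus at most its mean over $|z|=r$:
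\[
 \log\bigl(1+|K_i(p_\mu,t)-K_i(p,t)|\bigr)
 \le\frac M{2\pi}\int_0^{2\pi}\varepsilon_p(re^{\sqrt{-1}\,\theta})\,d\theta.
\]
In the coordinates $z=re^{s+\sqrt{-1}\,\theta}$ we have $dA/|z|^2=ds\,d\theta$. The last integral is therefore $D(u;p,r)$.
\end{proof}

\subsection{Green representation on the outer annulus}

\begin{proof}[Proof of Proposition~\ref{prop:analysis}(\ref{part:outer})]
In this proof, constants are independent of $k$ and $r$. Since $e^{u_j^k}\in L^b(B_1)$ for some $b>1$, Green's formula applies to \eqref{eq:dual}:
\[
 \hat U_j^k(z)=\psi_j^k(z)+2\int_{B_1}\log\left|\frac{1-z\bar y}{z-y}\right|d\nu_j^k(y),
\]
where $\psi_j^k$ is the harmonic extension of the boundary values. The oscillation bound in \eqref{eq:hyp} controls $\nabla\psi_j^k$ on $B_{1/2}$. The mass bound controls the gradient there of the term with $\log|1-z\bar y|$. Consequently,
\begin{equation}\label{eq:green}
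 z\p\hat U_j^k(z)=-\int_{B_1}\frac z{z-y}\,d\nu_j^k(y)+O(|z|),\qquad 0<|z|<\tfrac12.
\end{equation}

Take $r$ so small that $2e^t\sqrt r<1$, and put $N_r=B_{\sqrt r}\setminus B_{r^2}$. Then $\Omega_r\subset N_r\cap B_{1/2}$. For $z\in\Omega_r$,
\[
 \left|\frac z{z-y}-1\right|\le2r\quad\text{if }|y|<r^2,\qquad
 \left|\frac z{z-y}\right|\le2e^t\sqrt r\quad\text{if }|y|\ge\sqrt r.
\]
Inserting these bounds in \eqref{eq:green} gives
\begin{equation}\label{eq:split}
 |z\p\hat U_j^k(z)+\sigma_j|\le C\sqrt r+|\nu_j^k(B_{r^2})-\sigma_j|+\int_{N_r}\frac{|z|}{|z-y|}\,d\nu_j^k(y).
\end{equation}
We integrate \eqref{eq:split} over $\Omega_r$ against $dA/|z|^2$. This measure has total mass $2\pi t$, and for every $y$,
\[
 \int_{\Omega_r}\frac{|z|}{|z-y|}\,\frac{dA}{|z|^2}\le\frac1r\int_{B_{e^tr}}\frac{dA}{|z-y|}\le2\pi e^t.
\]
By \eqref{eq:HE}, $H^k-(p_\mu-q_\sigma)=\sum_j(z\p\hat U_j^k+\sigma_j)h_j$, while the integral of $\norm{E^k}$ is at most $C\sum_j\nu_j^k(N_r)$. Hence
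\[
 D(u^k;p_\mu-q_\sigma,r)\le C\sqrt r+C\sum_j\Bigl(|\nu_j^k(B_{r^2})-\sigma_j|+\nu_j^k(N_r)\Bigr).
\]
Since $\nu_j^k(N_r)=\nu_j^k(B_{\sqrt r})-\nu_j^k(B_{r^2})$, the assertion follows from \eqref{eq:mass}.
\end{proof}

\section{Matrix coefficients and Weyl orbits}\label{sec:algebra}

\subsection{Separation of the orbits}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
\emph{Step 1: Weyl invariance.} The Chevalley relations give
\begin{equation}\label{eq:reflection}
 e^{c\ad e_j}(f+p)=f+p+ch_j-c\bigl(c+\alpha_j(p)\bigr)e_j.
\end{equation}
For $c=-\alpha_j(p)$, the right side is $f+s_jp$. So for each $w\in W$ there is a product $T\in GL(V_i)$ of operators $e^{ce_j}$ such that
\begin{equation}\label{eq:conj}
 f+wp=T(f+p)T^{-1},\qquad Tv_i=v_i,\qquad \xi_i\circ T=\xi_i.
\end{equation}
The last two identities come from \eqref{eq:corner}. It follows that $K_i(wp,t)=K_i(p,t)$, which proves one implication. For the other, we may now assume that $p$ and $p'$ are dominant, and we must show that $p=p'$.

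\emph{Step 2: growth rates.} We claim that for dominant $p$,
\begin{equation}\label{eq:growth}
 \limsup_{t\to\infty}\frac1t\log|K_i(p,t)|\le\omega_i(p),\qquad\text{with equality if }\alpha_i(p)>0.
\end{equation}
In a weight basis of $V_i$ ordered by height, $f+p$ is triangular. Its eigenvalues are the real numbers $\lambda(p)\le\omega_i(p)$, where $\lambda$ runs over the weights with multiplicity. This gives the inequality.

Suppose that $\alpha_i(p)>0$. Since $f_jv_i=0$ for $j\ne i$, every weight other than $\omega_i$ has the form $\omega_i-\alpha_i-\sum_jm_j\alpha_j$ with $m_j\ge0$. The largest eigenvalue $\omega_i(p)$ is therefore algebraically simple, and
\[
 x=\lim_{t\to\infty}e^{-t\omega_i(p)}e^{t(f+p)}v_i
\]
exists and lies in its eigenline. By triangularity the $v_i$-coordinate of $x$ is $1$, so $x\ne0$.

It remains to see that $\xi_i$ does not vanish on this line. Let $\kappa$ be the longest element of $W$, and let $v_i^-$ be a lowest-weight vector. Its weight is $\kappa\omega_i$, so $(f+\kappa p)v_i^-=\omega_i(p)v_i^-$. By \eqref{eq:conj} with $w=\kappa$, the line is spanned by $T^{-1}v_i^-$, and $\xi_i(T^{-1}v_i^-)=\xi_i(v_i^-)\ne0$. Thus $e^{-t\omega_i(p)}K_i(p,t)\to\xi_i(x)\ne0$, and \eqref{eq:growth} follows.

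\emph{Step 3: conclusion.} Let $p,p'$ be dominant with $K_i(p,\cdot)=K_i(p',\cdot)$ for all $i$. By \eqref{eq:growth}, $\omega_i(p)\le\omega_i(p')$ whenever $\alpha_i(p)>0$. For a $W$-invariant inner product on $\h_\R$, we have $(p,h_i)=\frac12|h_i|^2\alpha_i(p)$. Therefore
\[
 (p,p'-p)=\frac12\sum_i|h_i|^2\,\alpha_i(p)\,\omega_i(p'-p)\ge0.
\]
By symmetry, $(p',p-p')\ge0$. Adding the two inequalities gives $-|p-p'|^2\ge0$, so $p=p'$.
\end{proof}

\subsection{The local masses}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t>0$ and apply \eqref{eq:key} to $u^k$ with $p=p_\mu-q_\sigma$. The left side and the factor $e^{t\norm{f+p}}$ depend on neither $k$ nor $r$. Letting $k\to\infty$ and then $r\downarrow0$, Proposition~\ref{prop:analysis}(\ref{part:outer}) gives
\[
 K_i(p_\mu-q_\sigma,t)=K_i(p_\mu,t),\qquad 1\le i\le n.
\]
Since $t>0$ is arbitrary, Proposition~\ref{prop:algebra} yields $p_\mu-q_\sigma=wp_\mu$ for some $w\in W$. Applying $\omega_i$ gives the formula for $\sigma_i$.
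\end{proof}

\section{Examples}\label{sec:examples}

The following computations illustrate the method and are not used in the proof.

\subsection{The Liouville equation}
For $A=(2)$ and $p=\diag(a/2,-a/2)$,
\[
 K_1(p,t)=\frac{2\sinh(at/2)}a,
\]
with the value $t$ at $a=0$. The elements $p_\mu$ and $p_\mu-q_\sigma$ correspond to $a=\mu$ and $a=\mu-2\sigma$. Since $K_1$ is even and strictly increasing in $|a|$, a single value of $t$ already forces $\sigma\in\{0,\mu\}$.

\subsection{Type \texorpdfstring{$A_n$}{An}}
On $V_1=\C^{n+1}$, let $f$ be the lower shift matrix, $v_1$ the first basis vector, and $\xi_1$ the last coordinate. For $p=\diag(x_1,\dots,x_{n+1})$ and large $\tau$,
\[
 \int_0^\infty e^{-\tau t}K_1(p,t)\,dt=\xi_1\bigl((\tau-f-p)^{-1}v_1\bigr)=\prod_{j=1}^{n+1}\frac1{\tau-x_j}.
\]
So in type $A_n$, the function $K_1$ alone determines the $x_j$ up to order.

For $A_2$ with $\mu=(1,4)$, the vector $\sigma=(3,1)$ is excluded in \cite{Nie-orbits} by the cubic $W$-invariant. Here $p_\mu=\diag(2,1,-3)$ and $p_\mu-q_\sigma=\diag(-1,3,-2)$. The corresponding functions $K_1$ grow like $e^{2t}$ and $e^{3t}$, which excludes this vector as well.

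\end{document}
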